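\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\ot}{\overline\theta}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the limit theorem for connection times\\ in mobile ad-hoc networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"oring, Faraud and K\"onig described, in the thermodynamic limit, how long two participants of a mobile ad-hoc network are connected. We give a short proof of their theorem. The original argument rests on Penrose's description of the big clusters of an inhomogeneous sample. The present one takes from percolation theory only three classical facts about the homogeneous model: the Harris inequality, uniqueness of the unbounded cluster and subcritical exponential decay.

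We also show that connectedness at the critical density has to be understood as in the original proof. With the literal original definition, the upper bound of the theorem can fail.
\end{abstract}

\section{Introduction and main result}

\subsection{Background and aim}

In a \emph{mobile ad-hoc network}, moving participants pass messages to each other over short distances. Two of them can communicate when a chain of relays joins them. D\"oring, Faraud and K\"onig \cite{DFK} studied the total time for which this happens, when the number of participants grows and their range shrinks so that each has a bounded mean number of neighbours. They found two conditions for a connection. The two participants must lie in a common region of supercritical density, and each must be attached to a large cluster at its own location. Integration over time averages out the second, random, condition.

Our aim is a simpler proof of this result, \cite[Theorem~1.2]{DFK}, under the same assumptions. We state it in Section~\ref{sec-model}, compare the two proofs in Section~\ref{sec-disc} and give the proof in Section~\ref{sec-proof}. Section~\ref{sec-critical}, which the proof does not use, deals with one definition in the statement.

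\subsection{The model and the limit theorem}\label{sec-model}

Let $d\ge2$, let $D\subset\R^d$ be a bounded open domain and fix $R,T>0$. The \emph{walkers} $X^{(1)},X^{(2)},\dots$ are independent copies of a jointly measurable $D$-valued process $X=(X_s)_{s\in[0,T]}$. Write $B(x,r)$ for the open ball. The \emph{communication zone} of the first $N$ walkers at time $s$ is
\[
D\cap\bigcup_{i=1}^N B\bigl(X^{(i)}_s,RN^{-1/d}\bigr).
\]
The \emph{connection time} $\tau^{(N)}_T$ is the Lebesgue measure of the set of $s\in[0,T]$ at which $X_s^{(1)}$ and $X_s^{(2)}$ lie in one component of this zone.

\begin{assumption}[Movement]\label{ass}\leavevmode
\begin{itemize}
\item[(i)] For $0<s\le T$, the law of $X_s$ has a continuous density $f_s\colon D\to[0,\infty)$.
\item[(ii)] For $0<s<t\le T$, the conditional law of $X_s$ given $X_t$ almost surely has no atoms.
\end{itemize}
\end{assumption}

Place balls of radius $R$ at the points of a Poisson process of intensity $\lambda$ on $\R^d$. Let $\ot(\lambda)$ be the probability that an unbounded component of their union meets $B(0,R)$. This function is non-decreasing, and $\lc=\inf\{\lambda\colon\ot(\lambda)>0\}$ lies in $(0,\infty)$. Put $\ot^{>}(\lambda)=\ot(\lambda-)$ and $\ot^{\ge}(\lambda)=\ot(\lambda+)$.

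A \emph{path} is a polygon in $D$ with finitely many edges, whose inner vertices are rational. Every connected open subset of $D$ is connected by such paths. For $\eps>0$ let
\[
\Lambda_{s,\eps}=\bigl\{z\in D\colon \dist(z,\{f_s>\lc-\eps\})<\eps\bigr\},
\]
and define
\begin{align}
x\lr^{>}_s y&\iff\text{a path in $\{f_s>\lc\}$ joins $x$ and $y$},\notag\\
x\lr^{\ge}_s y&\iff\text{for every $\eps>0$, a path in $\Lambda_{s,\eps}$ joins $x$ and $y$}.\label{def-ge}
\end{align}
If $\{f_s\ge\lc\}$ is compact, \eqref{def-ge} says exactly that $x$ and $y$ lie in one component of that set; see Section~\ref{sec-reading}. For $\diamond\in\{>,\ge\}$, set $I^\diamond=\{s\in(0,T]\colon X_s^{(1)}\lr^\diamond_sX_s^{(2)}\}$ and
\[
\tau^\diamond_T=\int_{I^\diamond}\ot^\diamond\bigl(f_s(X_s^{(1)})\bigr)\,\ot^\diamond\bigl(f_s(X_s^{(2)})\bigr)\,ds .
\]
All these quantities are measurable. Indeed, $f_s(z)$ is a limit of normalised probabilities of small balls, hence measurable in $(s,z)$. Each open set above is a countable union of rational balls, and a connection in it is witnessed by one of countably many paths.

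We write $\P_{1,2}$ and $\E_{1,2}$ for probability and expectation given $X^{(1)}$ and $X^{(2)}$.

\begin{theorem}[D\"oring, Faraud and K\"onig]\label{thm}
Under Assumption~\ref{ass}, for almost all $(X^{(1)},X^{(2)})$,
\begin{equation}\label{main}
\lim_{N\to\infty}\E_{1,2}\bigl(\tau_T^{>}-\tau_T^{(N)}\bigr)^+=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\E_{1,2}\bigl(\tau_T^{(N)}-\tau_T^{\ge}\bigr)^+=0.
\end{equation}
That is, $\tau_T^>\le\liminf_N\tau_T^{(N)}\le\limsup_N\tau_T^{(N)}\le\tau_T^\ge$ in $\P_{1,2}$-probability.
\end{theorem}

\subsection{Discussion}\label{sec-disc}

\subsubsection{Comparison with earlier work}

The proof in \cite{DFK} follows the largest cluster in a small macroscopic box around each of the two walkers. It takes the behaviour of these clusters, and of the giant cluster that joins them, from \cite[Propositions~2--4]{Pen}. A box holds of order $N$ walkers, so comparing two times requires a thinning argument and the continuity of $\ot$. Times spent at the critical density require a further approximation in $R$. We know of no other proof.

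We look instead at a ball that holds a bounded mean number of walkers. This has three effects.
\begin{itemize}
\item With high probability no walker is relevant at two given times, so decorrelation needs no percolation theory.
\item The local probabilities converge at every value of the density, including $\lc$. Neither the continuity of $\ot$ nor an approximation in $R$ is needed.
\item No giant cluster has to be identified. It suffices that two distant balls of a large fixed radius are likely to be connected without a long detour (Proposition~\ref{prop}).
\end{itemize}

Proposition~\ref{prop} is not a new fact. It follows from the supercritical theory in \cite{Tan,PP}, and a reader who accepts it may go straight from its statement to Section~\ref{sec-fixed}. We prove it in full, so that no slab theorem or theorem on giant clusters is used. The method is the sprinkling and dynamic renormalisation of Grimmett and Marstrand \cite{GM}, in the seedless form of Martineau and Tassion \cite{MT} and Duminil-Copin, Kozma and Tassion \cite[Section~5]{DKT}. Lemma~\ref{lem-step} is a qualitative version of a lemma in \cite{DKT}. Dembin and Tassion \cite{DT} adapted the scheme to the Boolean model and pointed out the gain from rotation invariance. The estimate \eqref{jensen} is a form of the usual sprinkling bound; compare \cite[Section~4]{DERST}.

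Poissonisation and approximation by local events are standard, and the second-moment strategy is that of \cite{DFK}. For other questions about moving random geometric graphs, see \cite{PSSS,HJC,SDH}.

\subsubsection{How should the upper bound be read?}\label{sec-reading}

Definition \eqref{def-ge} is the only point at which our statement differs from the printed one. In \cite{DFK}, the relation $x\lr_s^\ge y$ is defined by a path inside $F_s=\{f_s\ge\lc\}$. The proof there then uses two further properties: $F_s$ is compact, and points not joined by such a path lie in different components of $F_s$. Whenever these properties hold, the two definitions agree (Lemma~\ref{lem-compact}), and Theorem~\ref{thm} is exactly the theorem of \cite{DFK}.

Neither property follows from Assumption~\ref{ass}. If either is dropped, the literal upper bound can be false (Example~\ref{ex}). With \eqref{def-ge}, no additional hypothesis is needed.

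\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

Section~\ref{sec-static} concerns the homogeneous model, Section~\ref{sec-fixed} treats one time, and Section~\ref{sec-end} integrates over time. By rescaling space we may assume $2R=1$.

\subsection{Homogeneous continuum percolation}\label{sec-static}

A \emph{chain} is a sequence of distinct points with consecutive distances less than $1$. A finite set $S$ is \emph{linked} if any two of its points are joined by a chain in $S$. We put $S^+=\bigcup_{z\in S}B(z,1)$.

For a locally finite set $\omega\subset\R^d$, we say that $A\lr A'$ in $Q$ if a chain of points of $\omega\cap Q$ starts in $A$ and ends in $A'$. We omit $Q$ if $Q=\R^d$, and write $A\lr\infty$ if an infinite chain starts in $A$. Under $P_\lambda$, let $\omega$ be a Poisson process of intensity $\lambda$. Then $\ot(\lambda)=P_\lambda(B(0,1)\lr\infty)$. We use the following facts.
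\begin{itemize}
\item[(F1)] Decreasing events are positively correlated under $P_\lambda$ \cite[Theorem~20.4]{LP}.
\item[(F2)] Almost surely, any two points of $\omega$ at which infinite chains start are joined by a chain \cite{MR}.
\item[(F3)] If $\lambda<\lc$, then $P_\lambda(B(0,1)\lr B(0,r)^{\rm c})$ decays exponentially in $r$; see \cite[Theorem~3.1]{Zie} or \cite[Theorems~1 and~2]{DRT}.
\end{itemize}

For $K>k\ge1$, let
\[
G(z,K)=\{B(z,1)\lr B(z,K)^{\rm c}\}.
\]
Let $U(z,k,K)$ be the event that any two points of $\omega\cap B(z,k)$ from which chains reach $B(z,K)^{\rm c}$ are joined by a chain in $B(z,K)$. Both events depend only on $\omega\cap B(z,K+1)$. A ball contains finitely many points of $\omega$, so by (F2), as $K\to\infty$,
\begin{equation}\label{local}
\theta_K(\lambda):=P_\lambda(G(0,K))\downarrow\ot(\lambda)\qquad\text{and}\qquad P_\lambda(U(0,k,K))\to1 .
\end{equation}

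\begin{prop}[Connecting distant balls]\label{prop}
For $\lambda>\lc$ and $\eta>0$ there is $\varrho\ge1$ such that, whenever $|a-b|$ is large enough,
\[
P_\lambda\bigl(B(a,\varrho)\lr B(b,\varrho)\text{ in }B(a,2|a-b|)\bigr)\ge1-\eta .
\]
\end{prop}

We first show that a large linked set can be extended in any chosen direction.

\begin{lemma}[One step]\label{lem-step}
Let $\mu>\lc$ and $\delta>0$. For all large $L$ the following holds. If $|u-v|=4L$, and $S$ is a linked set of diameter at least $L$ that meets $B(u,L)$, then
\[
P_\mu\bigl(S^+\lr B(v,L)\text{ in }B(u,7L)\bigr)\ge1-\delta .
\]
\end{lemma}

\begin{proof}
Let $\gamma>0$. Choose $j$ with $(1-\ot(\mu))^j\le\gamma$, and then $K$ with $j(\theta_K(\mu)-\ot(\mu))\le\gamma$. Put $k=j(2K+3)+2$ and assume $L\ge2k$. Fix $z\in S\cap B(u,L)$.

The set $S$ is linked and reaches distance $k$ from $z$. It therefore contains points $z_1,\dots,z_j$ with $0\le|z_i-z|-i(2K+3)<1$. The events $G(z_i,K)$ depend on disjoint balls, so one of them occurs with probability at least $1-\gamma$. By the choice of $K$,
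\begin{equation}\label{step1}
P_\mu\bigl(S^+\cap B(z,k)\nlr\infty\bigr)\le2\gamma .
\end{equation}

Let $r=|z-v|\in(3L,5L)$. An infinite chain from $B(z,k)$ first leaves $B(z,r)$ at a point of the shell $B(z,r+1)\setminus B(z,r)$. This shell is covered by $m$ images of $B(v,L)$ under rotations about $z$, where $m$ depends only on $d$. By (F1), rotation invariance and \eqref{step1},
\begin{equation}\label{step2}
P_\mu\bigl(B(z,k)\nlr B(v,L)\text{ in }B(z,r+1)\bigr)^m\le P_\mu\bigl(B(z,k)\nlr\infty\bigr)\le2\gamma .
\end{equation}

Suppose that there is an infinite chain from $S^+\cap B(z,k)$, and a chain from $B(z,k)$ to $B(v,L)$ in $B(z,r+1)$. Both leave $B(z,L)$, so on $U(z,k,L)$ their starting points are joined in $B(z,L)$. Then $S^+\lr B(v,L)$ in $B(z,r+1)\subset B(u,7L)$. Hence this connection fails with probability at most
\[
2\gamma+(2\gamma)^{1/m}+P_\mu\bigl(U(0,k,L)^{\rm c}\bigr).
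\]
Take $\gamma$ small and then $L$ large, using \eqref{local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix $\mu\in(\lc,\lambda)$ and a small $\delta>0$, and let Lemma~\ref{lem-step} hold for all $L\ge L_0\ge2$. If $|a-b|$ is large, then $a$ and $b$ are opposite corners of a planar square grid of mesh $4L$, for some $L\in[L_0,2L_0]$. For an edge $e$ of the grid, let $Q_e$ be the ball of radius $9L$ around its midpoint. These balls lie in $W=B(a,2|a-b|)$. No point belongs to more than $J$ of them, where $J$ is an absolute constant.

Put $\eps=\min\{\mu,(\lambda-\mu)/J\}$. Take independent Poisson processes $\omega_0$, of intensity $\mu$ on $W$, and $\xi_e$, of intensity $\eps$ on $Q_e$. Their union has intensity at most $\lambda$, so it suffices to find the connection in this union.

\emph{Exploration.} We grow a linked set $S$. To \emph{saturate} $S$ means to reveal $\omega_0$ in $S^+$, add the points found to $S$, and repeat until no new point appears. Start from a deterministic linked set $S_0\subset B(a,L)$ of diameter at least $L$, and saturate it.

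Call a vertex $u$ \emph{reached} if $S$ meets $B(u,L)$. While there is an untested edge $e=\{u,v\}$ with $u$ reached and $v$ not, \emph{test} the first such edge in some fixed order: add $\xi_e\cap S^+$ to $S$ and saturate. The test \emph{fails} if $v$ is still not reached.

Every point added to $S$ is joined to $S_0^+\subset B(a,L+1)$ by a chain of Poisson points. So the proposition, with $\varrho=2L_0+1$, follows if $b$ is reached with probability at least $1-\eta$.

\emph{One test.} Condition on everything revealed before the test of $e=\{u,v\}$. The process $\xi_e$ is untouched. The process $\omega_0$ has been inspected only in $S^+$, each time in a region determined by earlier findings. Hence $\omega_0\setminus S^+$ is still Poisson of intensity $\mu$ on $W\setminus S^+$.

Let $V$ be the set of those $z\in S^+\cap Q_e$ from which a chain leads to $B(v,L)$ with all its further points, if any, in $(\omega_0\setminus S^+)\cap Q_e$. The test succeeds if $\xi_e$ has a point in $V$.

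For comparison, complete $\omega_0\setminus S^+$ by an independent Poisson process of intensity $\mu$ on $S^+$. Since $B(u,7L)\subset Q_e$, Lemma~\ref{lem-step} shows that the result has a chain from $S^+$ to $B(v,L)$ in $Q_e$ with probability at least $1-\delta$. The last point of such a chain in $S^+$ is a new point and lies in $V$. Thus $\E e^{-\mu|V|}\le\delta$, where $|V|$ is the volume. By Jensen's inequality, the test fails with conditional probability at most
\begin{equation}\label{jensen}
\E e^{-\eps|V|}\le\bigl(\E e^{-\mu|V|}\bigr)^{\eps/\mu}\le\delta^{\eps/\mu}=:q .
\end{equation}

\emph{Peierls argument.} By successive conditioning, $\ell$ given edges are all tested and fail with probability at most $q^\ell$. Suppose that $b$ is never reached. At the end, every edge between a reached and an unreached vertex has been tested and has failed. These edges separate $a$ from $b$. So they include all edges crossed by some self-avoiding dual path between the two boundary arcs of the grid from $a$ to $b$.

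If this path crosses $\ell$ edges, it starts on the first arc within $\ell$ edges of $a$ or of $b$. There are therefore at most $2\ell\,3^{\ell-1}$ choices, and $b$ is missed with probability at most $\sum_{\ell\ge1}2\ell\,3^{\ell-1}q^\ell$. Since $\eps/\mu$ does not depend on $\delta$, this is at most $\eta$ for small $\delta$.
\end{proof}

\subsection{Connection probability at a fixed time}\label{sec-fixed}

Let $M$ be a Poisson variable of mean $a_NN$, independent of the walkers, where $a_N=1\pm N^{-1/3}$. Replace $X^{(3)},\dots,X^{(N)}$ by $X^{(3)},\dots,X^{(M+2)}$, keeping the radius. Additional walkers can only increase the connection time. By Chebyshev's inequality, the two new connection times, one for each sign, enclose $\tau_T^{(N)}$ with $\P_{1,2}$-probability tending to one. It is therefore enough to prove \eqref{main} for these two systems. We fix either sign and keep the notation $\tau_T^{(N)}$.

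Put $n=N^{1/d}$. For $s>0$, the set
\[
\omega_s=\{nX_s^{(i)}\colon3\le i\le M+2\}
\]
is a Poisson process on $nD$ with intensity $a_Nf_s(\cdot/n)$. From now on, chains and the events $G$ and $U$ refer to $\omega_s$. Let $z\in D$. Since $f_s$ is continuous, $\omega_s-nz$ converges in total variation, on every fixed ball, to a Poisson process of intensity $f_s(z)$.

Write $x=X_s^{(1)}$ and $y=X_s^{(2)}$. Let $C_N(s)$ be the event that they lie in one component of the communication zone, and let
\[
G_{N,K}(s)=G(nx,K)\cap G(ny,K).
\]
If $x\ne y$, these two events depend on disjoint balls for large $N$. Hence
\begin{equation}\label{mean}
\lim_{N\to\infty}\P_{1,2}(G_{N,K}(s))=\theta_K(f_s(x))\,\theta_K(f_s(y)).
\end{equation}

\begin{lemma}[Connection is decided locally]\label{lem-fixed}
Let $s>0$ and $x\neq y$.
\begin{itemize}
\item[(i)] For each $K$, we have $C_N(s)\subset G_{N,K}(s)$ for large $N$.
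\item[(ii)] If $x\lr_s^\ge y$ fails, then $\P_{1,2}(C_N(s))\to0$.
\item[(iii)] If $x\lr_s^>y$, then $\lim_{K\to\infty}\limsup_{N\to\infty}\P_{1,2}(G_{N,K}(s)\setminus C_N(s))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n|x-y|>K+1$. On $C_N(s)$ there is a chain from $B(nx,1)$ to $B(ny,1)$, and it witnesses both events.

(ii) Choose $0<\eps<\min\{\lc,|x-y|/2\}$ such that no path in $\Lambda_{s,\eps}$ joins $x$ and $y$. On $C_N(s)$, the communication zone contains a path from $x$ to $y$. This path visits some $z\notin\Lambda_{s,\eps}$, so that $f_s\le\lc-\eps$ on $D\cap B(z,\eps)$. It also visits the complement of $B(z,\eps)$.

Follow the path from $z$ up to distance $\eps-1/n$. The centres of the balls that meet this piece lie in $D\cap B(z,\eps)$. Multiplied by $n$, they form a linked set of diameter at least $\eps n-2$. After deleting $nx$ and $ny$ we are left, for large $N$, with a chain in $\omega_s\cap n\{f_s\le\lc-\eps\}$ whose ends are at least $\eps n/4$ apart.

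This part of $\omega_s$ has intensity at most $\lc-\eps/2$ for large $N$. Covering $nD$ by $O(N)$ unit balls and applying (F3) gives $\P_{1,2}(C_N(s))=O(Ne^{-cn})$ for some $c>0$.

(iii) A path from $x$ to $y$ in the open set $\{f_s>\lc\}$ is compact. Hence there are $\lambda>\lc$ and distinct points $x=z_0,z_1,\dots,z_p=y$ such that the balls $W_i=B(z_{i-1},2|z_i-z_{i-1}|)$ lie in $D$, and $a_Nf_s\ge\lambda$ on them for large $N$. Given $\eta>0$, take $\varrho$ from Proposition~\ref{prop}. For large $N$, each of the events
\[
\{B(nz_{i-1},\varrho)\lr B(nz_i,\varrho)\text{ in }nW_i\},\qquad 1\le i\le p,
\]
has probability at least $1-\eta$.

Let $K>\varrho$ and let $N$ be large. Suppose that these $p$ events, $G_{N,K}(s)$ and all the events $U(nz_i,\varrho,K)$ occur. The first two kinds of event supply, for each $i$, two chains from $B(nz_i,\varrho)$ to $B(nz_i,K)^{\rm c}$, and $U(nz_i,\varrho,K)$ joins their starting points. We obtain a chain from $B(nx,1)$ to $B(ny,1)$. Each of its segments lies in one of the balls $nW_i$ or $B(nz_i,K)$, and hence in $nD$. So $C_N(s)$ occurs, and
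\[
\limsup_{N\to\infty}\P_{1,2}(G_{N,K}(s)\setminus C_N(s))\le p\eta+\sum_{i=0}^pP_{f_s(z_i)}\bigl(U(0,\varrho,K)^{\rm c}\bigr).
\]
Let $K\to\infty$, using \eqref{local}, and then $\eta\downarrow0$.
\end{proof}

\subsection{End of the proof}\label{sec-end}

Assumption~\ref{ass}(ii) enters only through the next lemma. From here on, $K$ is an integer.

\begin{lemma}[Decorrelation]\label{lem-cov}
For almost all $(X^{(1)},X^{(2)})$, for Lebesgue-almost all $s<t$ and for every $K$, the $\P_{1,2}$-covariance of the indicators of $G_{N,K}(s)$ and $G_{N,K}(t)$ tends to zero.
\end{lemma}

\begin{proof}
Fix $0<s<t$, and let $\kappa(z,\cdot)$ be the conditional law of $X_s$ given $X_t=z$. Call $z$ \emph{regular} if $\kappa(z,\cdot)$ has no atoms and $z$ is a Lebesgue point of $\kappa(\cdot,B)f_t$ for every ball $B$ with rational centre and radius. Almost surely, $X_t^{(1)}$ and $X_t^{(2)}$ are regular. For regular $z$, any $x$ and any such ball $B\ni x$,
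\[
\limsup_{r\downarrow0}\frac{\P(X_s\in B(x,r),\,X_t\in B(z,r))}{|B(z,r)|}\le\kappa(z,B)f_t(z).
\]
Shrinking $B$ to $\{x\}$ shows that the left side is zero.

Let $A_s$ be the union of the balls of radius $(K+1)/n$ around $X_s^{(1)}$ and $X_s^{(2)}$, and define $A_t$ likewise. We have shown that almost surely, for every $K$,
\begin{equation}\label{rare}
N\,\P_{1,2}\bigl(X_s^{(3)}\in A_s,\ X_t^{(3)}\in A_t\bigr)\to0 .
\end{equation}
By Fubini's theorem, almost every $(X^{(1)},X^{(2)})$ satisfies \eqref{rare} for almost all $s<t$.

The pairs $(X_s^{(i)},X_t^{(i)})$, $3\le i\le M+2$, form a Poisson process. The two events in the lemma depend on its points in $A_s\times D$ and in $D\times A_t$, respectively. They are therefore independent given that there is no point in $A_s\times A_t$. By \eqref{rare}, this condition has probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
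Fix $(X^{(1)},X^{(2)})$ as in Lemma~\ref{lem-cov}. By Assumption~\ref{ass}(i) and Fubini's theorem, we may assume that $X_s^{(1)}\ne X_s^{(2)}$ for almost all $s$. Put
\[
\sigma_{N,K}^\diamond=\int_{I^\diamond}\1_{G_{N,K}(s)}\,ds,\qquad
\sigma_K^\diamond=\int_{I^\diamond}\theta_K\bigl(f_s(X_s^{(1)})\bigr)\,\theta_K\bigl(f_s(X_s^{(2)})\bigr)\,ds .
\]
By bounded convergence, \eqref{mean} shows that the mean of $\sigma_{N,K}^\diamond$ tends to $\sigma_K^\diamond$, and Lemma~\ref{lem-cov} shows that its variance tends to zero. So $\sigma_{N,K}^\diamond\to\sigma_K^\diamond$ in $L^2(\P_{1,2})$.

Now $\tau_T^{(N)}=\int_0^T\1_{C_N(s)}\,ds$. Lemma~\ref{lem-fixed}(i) and (ii) give $\E_{1,2}(\tau_T^{(N)}-\sigma_{N,K}^\ge)^+\to0$, and hence
\[
\lim_{N\to\infty}\E_{1,2}\bigl(\tau_T^{(N)}-\sigma_K^\ge\bigr)^+=0\qquad\text{for every }K.
\]
In the other direction, Fatou's lemma gives
\[
\limsup_{N\to\infty}\E_{1,2}\bigl(\sigma_K^>-\tau_T^{(N)}\bigr)^+
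\le\int_{I^>}\limsup_{N\to\infty}\P_{1,2}\bigl(G_{N,K}(s)\setminus C_N(s)\bigr)\,ds,
\]
which vanishes as $K\to\infty$ by Lemma~\ref{lem-fixed}(iii). Finally, $\theta_K\downarrow\ot$ and $\ot^>\le\ot\le\ot^\ge$. Therefore $\sigma_K^>\ge\tau_T^>$ and $\lim_K\sigma_K^\ge\le\tau_T^\ge$, and \eqref{main} follows.
\end{proof}

\section{Connectedness at the critical density}\label{sec-critical}

We now justify the two claims of Section~\ref{sec-reading}.

\begin{lemma}\label{lem-compact}
If $F_s=\{f_s\ge\lc\}$ is compact, then $x\lr_s^\ge y$ if and only if $x$ and $y$ lie in one component of $F_s$.
\end{lemma}

\begin{proof}
A component of $F_s$ lies in a single component of each open set $\Lambda_{s,\eps}$, which proves one direction. For the other, note that a compact subset of $D\setminus F_s$ misses $\Lambda_{s,\eps}$ for small $\eps$, by continuity. This settles the case where $x$ or $y$ is outside $F_s$. If they lie in different components, then $F_s$ splits into disjoint compact sets $F\ni x$ and $F'\ni y$. For small $r$, the set $\{z\colon\dist(z,F)=r\}$ is a compact subset of $D\setminus F_s$, and every path from $x$ to $y$ meets it.
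\end{proof}

The second part of this proof also works if $f_s$ extends continuously to $\overline D$ and $F_s$ is formed in $\overline D$. So in that case too, $x\lr_s^\ge y$ puts $x$ and $y$ in one component of $F_s$.

\begin{example}[The literal upper bound can fail]\label{ex}
Let $d=2$ and $2R=1$. Choose a point $o$ that lies on no line through two rational points, and use coordinates $z=(z_1,z_2)$ centred at $o$. Let $D$ be a disc around $o$, of radius less than $\lc$ and so small that $g(z)=\lc+|z|$ has integral less than $1$. For a continuous function $w$ with $0<w(r)\le r/4$, to be chosen later, put $f(o)=\lc$ and
\[
f(z)=\lc+|z|\min\Bigl\{1,\frac{|z_1|}{w(|z|)}-1\Bigr\}+h(z).
\]
Here $h\ge0$ is continuous, has compact support away from the axis $\{z_1=0\}$, and makes the total mass $1$. Then $f$ is continuous on $\overline D$. We have $f<\lc$ on the axis except at $o$, and $f\ge g$ outside the crack $\Sigma=\{|z_1|<2w(|z|)\}$.

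Each walker chooses the left or the right half of $D$, with probability equal to its $f$-mass. It then moves as $\Phi_\pm(\beta_s)$. Here $\beta$ is a stationary Brownian motion on the circle, and the Borel map $\Phi_\pm$ carries the uniform law to the normalised density $f$ on that half. Assumption~\ref{ass} holds with $f_s=f$.

Let $H$ be the event that $X^{(1)}$ is on the left and $X^{(2)}$ on the right. A path in $\{f\ge\lc\}$ between the halves must pass through $o$, and only its first or last edge can do so. This is possible only for a null set of pairs of end points. So with the literal definition, $\tau_T^\ge=0$ almost surely on $H$.

For large $j$, the set
\[
O_j=\{z\in D\colon|z_1|>|z|/2\ \text{ or }\ 2^{-j-1}<|z|<2^{-j}\}
\]
is open and connected, and $g>\lc$ on it. Fix closed discs $\Delta_-,\Delta_+\subset D\cap\{|z_1|>|z|/2\}$, one in each half. The proofs of \eqref{mean} and Lemma~\ref{lem-fixed}(iii) apply to $g$ on $O_j$, with $a_N=1-N^{-1/3}$. They show that $x\in\Delta_-$ and $y\in\Delta_+$ are connected in this Poisson system with probability at least $\ot(g(x))\ot(g(y))-o(1)$. By Fatou's lemma there are $c>0$ and $N_j\uparrow\infty$ such that, at $N=N_j$, the average of this probability over $\Delta_-\times\Delta_+$ is at least $c$.

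Neither $c$ nor $N_j$ depends on $w$. The set $\Sigma\cap O_j$ lies in the $j$th annulus, so we can now choose $w$ with $N_j|\Sigma\cap O_j|\to0$. With probability tending to one, the Poisson system then has no point in the crack and can be coupled to lie among the true walkers. Hence $\liminf_j\E[\tau_T^{(N_j)}\1_H]>0$, which contradicts the literal upper bound.

If $o$ is removed from $D$, the same argument applies, and $\{f\ge\lc\}$ has no component that meets both halves. So compactness cannot be dropped either, even if paths are replaced by components.
\end{example}

\begin{thebibliography}{99}
\bibitem{DT} B. Dembin and V. Tassion (2022). Almost sharp sharpness for Poisson Boolean percolation. arXiv:2209.00999.

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion (2026). Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{DFK} H. D\"oring, G. Faraud and W. K\"onig (2016). Connection times in large ad-hoc mobile networks. \emph{Bernoulli} \textbf{22}, 2143--2176. arXiv:1303.3783.

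\bibitem{DKT} H. Duminil-Copin, G. Kozma and V. Tassion (2019). Upper bounds on the percolation correlation length. arXiv:1902.03207.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion (2020). Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} \textbf{3}. arXiv:1805.00695.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand (1990). The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} \textbf{430}, 439--457.

\bibitem{HJC} C. Hirsch, B. Jahnel and E. Cali (2022). Percolation and connection times in multi-scale dynamic networks. \emph{Stochastic Process. Appl.} \textbf{151}.

\bibitem{LP} G. Last and M. D. Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.

\bibitem{MT} S. Martineau and V. Tassion (2017). Locality of percolation for Abelian Cayley graphs. \emph{Ann. Probab.} \textbf{45}. arXiv:1312.1946.

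\bibitem{MR} R. Meester and R. Roy (1994). Uniqueness of unbounded occupied and vacant components in Boolean models. \emph{Ann. Appl. Probab.} \textbf{4}, 933--951.

\bibitem{Pen} M. D. Penrose (1995). Single linkage clustering and continuum percolation. \emph{J. Multivariate Anal.} \textbf{53}, 94--109.

\bibitem{PP} M. D. Penrose and A. Pisztora (1996). Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} \textbf{28}, 29--52.

\bibitem{PSSS} Y. Peres, A. Sinclair, P. Sousi and A. Stauffer (2013). Mobile geometric graphs: detection, coverage and percolation. \emph{Probab. Theory Related Fields} \textbf{156}, 273--305.

\bibitem{SDH} E. Srinivasan, S. Dhara and H. Honnappa (2026). Giants in motion: dynamic percolation and broadcasting in interacting mobile geometric graphs. arXiv:2612.13635.

\bibitem{Tan} H. Tanemura (1993). Behavior of the supercritical phase of a continuum percolation model on $\R^d$. \emph{J. Appl. Probab.} \textbf{30}, 382--396.

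\bibitem{Zie} S. Ziesche (2018). Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\R^d$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54}. arXiv:1607.06211.
\end{thebibliography}

\end{document}
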